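# Invariant σ-ideals on the Hilbert cube: additivity of measure and the primes of stable homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** On $\mathbb R^n$ the meager ideal is the only maximal topologically invariant σ-ideal with Borel base. We show that on the Hilbert cube every Morava K-theory gives two further maximal ideals. One is ccc, and the other contains all countable-dimensional sets. Conversely, every maximal ideal containing the countable-dimensional sets determines a unique Morava K-theory. We also show that the smallest invariant ideal containing a dense $G_\delta$-set has cardinal characteristics $\omega_1,\ \mathrm{add}(\mathcal N),\ \mathrm{cof}(\mathcal N),\ \mathfrak c$. These results settle all six problems posed by Banakh, Morayne, Rałowski and Żeberski.

## 1. Introduction

Let $Q=[0,1]^\omega$, and let $H$ be its Polish group of homeomorphisms. An *invariant ideal* is an $H$-invariant σ-ideal on $Q$ that has a Borel base, contains an uncountable set, and does not contain $Q$. *Maximal* means maximal among invariant ideals. An ideal is *ccc* if every disjoint family of Borel sets outside it is countable. We write $\mathcal M$ for the meager ideal on $Q$ and $\mathcal N$ for the Lebesgue null ideal.

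### Previous results

Banakh, Morayne, Rałowski and Żeberski proved that on $\mathbb R^n$ the meager ideal is the largest invariant ideal [2]. On $Q$ they proved the following [1].

- The ideal $\mathcal M$ is maximal, but it does not contain the ideal $\sigma\mathcal D_0$ of countable-dimensional sets.
- Every invariant ideal contained in $\mathcal M$ has the same covering number and uniformity as $\mathcal M$.
- There is a smallest invariant ideal $\sigma\mathcal G_0$ not contained in $\mathcal M$. It is generated by the minimal dense $G_\delta$-sets of Banakh and Repovš [4], and

$$\omega_1\le \mathrm{add}(\sigma\mathcal G_0)\le\mathrm{cov}(\sigma\mathcal G_0)\le\mathrm{add}(\mathcal M),\qquad \mathrm{cof}(\mathcal M)\le\mathrm{non}(\sigma\mathcal G_0)\le\mathrm{cof}(\sigma\mathcal G_0)\le\mathfrak c. \tag{1}$$

They also proposed a candidate for a second maximal ideal. A closed set $A$ is a *homological $Z$-set* if $A\times\{0\}$ is a $Z$-set in $Q\times[-1,1]$. Let $\mathcal B$ be the family of Borel sets $Y$ such that the closure in $Q$ of each connected subset of $Y$ is a homological $Z$-set. The candidate is the ideal $\sigma\mathcal B\supseteq\sigma\mathcal D_0$ generated by $\mathcal B$.

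To my knowledge, (1) has not been improved, no maximal ideal other than $\mathcal M$ has been found, and Problems 6.1–6.6 of [1] have remained open.

### New results

**Theorem A.** *Every invariant ideal $\mathcal I\not\subseteq\mathcal M$ satisfies*
$$\mathrm{add}(\mathcal I)=\omega_1,\quad \mathrm{cov}(\mathcal I)\le\mathrm{add}(\mathcal N),\quad \mathrm{non}(\mathcal I)\ge\mathrm{cof}(\mathcal N),\quad \mathrm{cof}(\mathcal I)=\mathfrak c.$$
*For $\mathcal I=\sigma\mathcal G_0$ both inequalities are equalities.*

Thus the additivity of measure has a purely topological description. It is the least $\kappa$ such that, for every comeager $G\subseteq Q$, some $\kappa$ images of $G$ under $H$ cover $Q$.

By a *Morava K-theory* we mean rational homology or one of the theories $K(p,n)$, where $p$ is prime and $1\le n\le\infty$. Here $K(p,\infty)$ is ordinary homology mod $p$.

**Theorem B.** *For every Morava K-theory $K$ there are maximal invariant ideals $\mathcal I_K$ and $\mathcal J_K$ such that:*

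1. *$\mathcal I_K$ is ccc and contains a dense $G_\delta$-set;*
2. *$\mathcal J_K$ contains $\sigma\mathcal B$ and is not ccc;*
3. *the ideals $\mathcal M$, $\mathcal I_K$, $\mathcal J_K$, as $K$ varies, are pairwise distinct.*

Two distinct maximal ideals together generate $\mathcal P(Q)$, so they concentrate on disjoint Borel sets.

The next theorem shows that the Morava K-theories are intrinsic to the problem. A *finite complex* is a nonempty compact polyhedron $L$. It is *$K$-acyclic* if $\widetilde K_*(L)=0$. We write $L\in AE(Y)$ if every map from a closed subset of $Y$ to $L$ extends over $Y$. Put
$$\mathcal D(L)=\{Y\subseteq Q:\ \Sigma^kL\in AE(Y)\text{ for some }k\ge0\}.$$
For example, $\mathcal D(S^0)$ is the family of finite-dimensional sets.

**Theorem C.** *For every maximal invariant ideal $\mathcal J\supseteq\sigma\mathcal D_0$ there is a unique Morava K-theory $K$, called the type of $\mathcal J$, such that for all finite complexes $L$,*
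$$\mathcal D(L)\subseteq\mathcal J\iff \widetilde K_*(L)\neq0.$$
*Every type occurs: $\mathcal J_K$ has type $K$.*

**Corollary D.** *The problems of* [1] *have the following answers.*

- **6.1.** *The equalities $\mathrm{add}(\sigma\mathcal G_0)=\omega_1$ and $\mathrm{cof}(\sigma\mathcal G_0)=\mathfrak c$ hold in ZFC. Each of $\mathrm{cov}(\sigma\mathcal G_0)=\omega_1$ and $\mathrm{non}(\sigma\mathcal G_0)=\mathfrak c$ is independent of ZFC.*
- **6.2.** *Martin's Axiom implies $\mathrm{cov}(\sigma\mathcal G_0)=\mathfrak c$.*
- **6.3, 6.4.** *For every dense $G_\delta$-set $G\subseteq[0,1]$ we have $G^\omega\notin\sigma\mathcal G_0$. Hence $\sigma\mathcal G_0\ne\sigma\mathcal D_0$.*
- **6.5.** *There are infinitely many maximal invariant ideals.*
- **6.6.** *The ideal $\sigma\mathcal B$ is not maximal.*

Theorem A and Corollary D also answer both problems of [4]. Section 2 proves Theorem A. Sections 3–6 prove Theorems B and C independently of it.

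## 2. Proof of Theorem A

Use the metric $d(x,y)=\max_i2^{-i}|x_i-y_i|$. A countable family $\mathcal T$ of nonempty open sets is *tame* if the diameters of its members tend to zero and, for any two distinct members, either their closures are disjoint or one contains the closure of the other. Let $\limsup\mathcal T$ be the set of points lying in infinitely many members.

The generators of $\sigma\mathcal G_0$ are the dense sets $\limsup\mathcal T$, where $\mathcal T$ is a tame family of tame open balls ([1, Proposition 5.1], [4, Theorem 4]). The only tame open balls we need to recognize are the boxes used in the proof of [1, Proposition 5.5]:
$$J_0\times\dots\times J_n\times[0,1]\times[0,1]\times\cdots.\tag{2}$$
Here each $J_i$ is the nonempty interior, relative to $[0,1]$, of a closed interval, and $J_n$ is $[0,a)$ or $(a,1]$ with $0<a<1$.

A *slalom* is a sequence $S$ of sets with $|S(n)|\le4(n+1)$. It *captures* $f$ if $f(n)\in S(n)$ for almost all $n$. By Bartoszyński's theorem [6, §2.3], $\mathrm{add}(\mathcal N)$ is the least size of a subset of $\omega^\omega$ not captured by a single slalom. Dually, $\mathrm{cof}(\mathcal N)$ is the least number of slaloms needed to capture all of $\omega^\omega$.

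Every invariant ideal $\mathcal I\not\subseteq\mathcal M$ contains $\sigma\mathcal G_0$. So for cov and non it suffices to treat $\sigma\mathcal G_0$.

### 2.1. From slaloms to points

Partition $\omega$ into consecutive intervals $R_n$ of size $4(n+1)^2$, and put $\varepsilon_n=2^{-\max R_n}$. Let $\mathcal E_n$ be the countable family of finite unions of closed basic rational boxes whose components have diameter $<\varepsilon_n$.

If $E\in\mathcal E_n$ and $i\in R_n$, none of the finitely many components of $E$ meets both faces $x_i=0$ and $x_i=1$. So some partition between these faces misses $E$.

Let $A\in\sigma\mathcal G_0$, say $A\subseteq\bigcup_j\limsup\mathcal T_j$ with each $\mathcal T_j$ tame. Only finitely many members of $\mathcal T_j$ have diameter in $[\varepsilon_{n+1},\varepsilon_n)$, and the maximal ones among them have disjoint closures. Hence they are all covered by some $E_{j,n}\in\mathcal E_n$. Put
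$$f_A(n)=(E_{0,n},\dots,E_{n,n})\in\mathcal E_n^{\,n+1}.$$

Let $S$ be a slalom with $S(n)\subseteq\mathcal E_n^{\,n+1}$. At most $|R_n|$ sets occur as entries of tuples in $S(n)$. Give each its own coordinate $i\in R_n$, and choose a partition between the $i$-th faces that misses it. Partitions between distinct pairs of opposite faces of $Q$ have a common point. Let $x_S$ lie in all the chosen partitions, for all $n$.

If $S$ captures $f_A$, then for each $j$ we have $x_S\notin E_{j,n}$ for almost all $n$. So $x_S$ lies in only finitely many members of each $\mathcal T_j$, and $x_S\notin A$. This gives
$$\mathrm{cov}(\sigma\mathcal G_0)\ge\mathrm{add}(\mathcal N),\qquad \mathrm{non}(\sigma\mathcal G_0)\le\mathrm{cof}(\mathcal N).$$

### 2.2. From points to slaloms

Let $b,f\in\omega^\omega$ satisfy $b\ge4$ and $f<b$ pointwise. Put
$$N_0=4,\qquad N_{n+1}=N_nb(n),\qquad t=\sum_nf(n)/N_{n+1}.$$
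An *$n$-gap* is an open interval of radius $1/N_{n+1}$ with center in $t+\mathbb Z/N_n$. Intersect the closed intervals between consecutive $n$-gaps with $[0,1]$, and call the nonempty relative interiors *$n$-intervals*. Choose one $n$-gap $(a,a')$ with $0<a<a'<1$, and call $[0,a)$ and $(a',1]$ the *$n$-sides*.

An *$n$-box* is a box (2) in which $J_0,\dots,J_{n-1}$ are $n$-intervals and $J_n$ is an $n$-side. There are finitely many $n$-boxes, their closures are disjoint, and their diameters tend to zero as $n\to\infty$.

For $m>n$, each endpoint of an $n$-gap is the center of an $m$-gap. So if $J$ is an $n$-interval or an $n$-side, the closure of an $m$-interval either lies in $J$ or misses $\overline J$. Consequently the boxes of all levels form a tame family. For each $n$ the boxes of levels $\ge n$ have dense union. The limsup $T_{b,f}$ of the family is therefore a generator of $\sigma\mathcal G_0$.

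Suppose that $x$ lies in no $n$-box. Then some $x_i$ with $i\le n$ lies in the closure of an $n$-gap. That is, $N_{n+1}(x_i-t)$ is within $1$ of $b(n)\mathbb Z$. Also $N_{n+1}t\equiv f(n)+\theta\pmod{b(n)}$ for some $\theta\in[0,1]$. Thus $f(n)$ belongs to
$$S_{x,b}(n)=\{0,\dots,b(n)-1\}\cap\bigcup_{i\le n}\big(N_{n+1}x_i+[-2,1]+b(n)\mathbb Z\big).$$
This set has at most $4(n+1)$ elements and does not depend on $f$. Hence
$$x\notin T_{b,f}\ \Longrightarrow\ S_{x,b}\text{ captures }f.\tag{3}$$

Let $F\subseteq\omega^\omega$ have size $<\mathrm{cov}(\sigma\mathcal G_0)$. By (1), $|F|<\mathfrak b$. After finite modifications, all $f\in F$ lie below one $b\ge4$. Choose $x\notin\bigcup_{f\in F}T_{b,f}$. By (3), $S_{x,b}$ captures all of $F$. So $\mathrm{cov}(\sigma\mathcal G_0)\le\mathrm{add}(\mathcal N)$.

Now let $X\notin\sigma\mathcal G_0$. By (1), $|X|\ge\mathfrak d$. Let $b\ge 4$ range over a pointwise dominating family of size $\mathfrak d$, and let $x$ range over $X$. By (3), the slaloms $S_{x,b}$ capture every function. So $|X|\ge\mathrm{cof}(\mathcal N)$.

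### 2.3. Additivity and cofinality

Let $\mathcal I\not\subseteq\mathcal M$ be an invariant ideal, and fix a dense $G_\delta$-set $G\in\mathcal I$. Put $Q_k=[0,1]^k\times\{(0,0,\dots)\}$, a $k$-dimensional $Z$-set. By [1, Lemma 3.4], comeager many $(h_0,\dots,h_k)\in H^{k+1}$ satisfy $Q_k\subseteq\bigcup_ih_iG$.

Mycielski's theorem [11, 19.1] gives a Cantor set $P\subseteq H$ such that this inclusion holds for every $k$ and all distinct $h_0,\dots,h_k\in P$. A closed set missing every $Q_k$ is a $Z$-set. Therefore:
$$\text{a closed set that misses }hG\text{ for infinitely many }h\in P\text{ is a }Z\text{-set.}\tag{4}$$

Let $B\in\mathcal I$ be Borel. We show that $B$ contains $hG$ for only countably many $h\in P$.

For $Z$-sets $A,A'$, the set $\{h:hA\cap A'=\emptyset\}$ is open, and it is dense by controlled $Z$-set unknotting. So every $\sigma Z$-set can be moved off itself. As two images of $B$ cannot cover $Q$, the set $Q\setminus B$ lies in no $\sigma Z$-set.

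We now use the standard kernel argument for analytic sets. Write $Q\setminus B=g(X)$ with $X$ Polish and $g$ continuous. Remove from $X$ all members of a countable base whose images lie in $\sigma Z$-sets. The remainder $X_0$ is closed and nonempty. For each basic $U$ meeting $X_0$, the set $D_U=\overline{g(U\cap X_0)}$ is not a $Z$-set, since otherwise $U$ would have been removed.

If $hG\subseteq B$, then $g(X_0)$ lies in the $F_\sigma$-set $Q\setminus hG$. By Baire's theorem in $X_0$, some $D_U$ misses $hG$. By (4), this happens for only countably many $h\in P$.

Consequently, the union of any $\omega_1$ of the sets $hG$, $h\in P$, is outside $\mathcal I$, and every base of $\mathcal I$ has size at least $\mathfrak c$. A Borel base has size at most $\mathfrak c$. This proves Theorem A. ∎

## 3. Barriers

### 3.1. Background

We use the following facts about a Morava K-theory $K$.

**(K1)** $K_*$ is a homology theory whose coefficients form a countable graded field, and it has a natural Künneth isomorphism [10, §1]. We use the singular version. Thus every class comes from a finite polyhedral pair, and $K_*$ commutes with directed unions of open pairs.

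**(K2)** The prime thick subcategories of the homotopy category of finite spectra are exactly the kernels of the Morava K-theories, and these kernels are distinct (Hopkins–Smith [10]; see Balmer [7, §9]). In particular, if $K\ne K'$, some finite complex is acyclic for exactly one of them.

Here *thick* means closed under shifts, cones and retracts. *Prime* means proper, and containing $X$ or $X'$ whenever it contains $X\wedge X'$.

For a finite complex $L$, an *$L$-problem* is a map $f:A\to L$ with $A$ closed in $Q$. It is *solvable on $Y$* if $f$ extends to an open set containing $A\cup Y$.

There is a countable *complete list* of $L$-problems: solvability of all of them on $Y$ implies solvability of every $L$-problem on $Y$. To get it, take one map in each homotopy class on each finite union of closed basic rational boxes. Every problem is homotopic to a restriction of a listed one. By Borsuk's homotopy extension theorem, it is solvable wherever that listed problem is.

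We need four facts of extension theory, for $Y\subseteq Q$ and finite complexes $L,L'$; see [9].

**(E1)** The relation $L\in AE(Y)$ passes to homotopy retracts of $L$, to subspaces of $Y$, and to countable unions of compact sets $Y$. Moreover, $S^n\in AE(Y)$ if and only if $\dim Y\le n$.

**(E2)** If $L\in AE(Y)$, then every $L$-problem is solvable on $Y$.

**(E3)** If $L\in AE(Y)$, then $L\in AE(Y')$ for some $G_\delta$-set $Y'\supseteq Y$ in $Q$. This is Olszewski's completion theorem [12] combined with Lavrentiev's theorem.

**(E4)** If the join $L*L'$ is in $AE(Y)$, then $Y=Y_1\cup Y_2$ with $L\in AE(Y_1)$ and $L'\in AE(Y_2)$ (Dranishnikov–Dydak [9]).

To see (E2), extend $f$ to a closed neighborhood $N$ of $A$, and then extend $f|N\cap Y$ over $Y$. This gives a continuous map on $\operatorname{int}N\cup Y$. A map from an arbitrary subset of $Q$ to an ANR extends, up to homotopy, over a neighborhood. Now apply homotopy extension to $A$.

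### 3.2. Barriers and their intersections

Fix $K$. Call a closed set $A\subseteq Q$ *negligible* if $K_*(U,U\setminus A)=0$ for all open $U\subseteq Q$. Otherwise call it a *barrier*. For ordinary homology these notions are studied in [3].

Every $Z$-set is negligible, since $U\setminus A\to U$ is then a weak equivalence. Homological $Z$-sets are negligible too, because multiplying a pair by $([-1,1],[-1,1]\setminus\{0\})$ only shifts its homology.

**Lemma 1.**

(a) *If $A$ is closed in an open set $U$ and $K_*(U,U\setminus A)\ne0$, then $A$ contains a barrier.*

(b) *Closed subsets of negligible sets are negligible.*

(c) *If $B$ is a barrier and $A$ is negligible, then $B\setminus A$ contains a barrier.*

(d) *Every barrier contains barriers of arbitrarily small diameter.*

*Proof.* (a) By (K1), $K_*(V,V\setminus A)\ne0$ for some open $V$ with $\overline V\subseteq U$. Then $A\cap\overline V$ is a barrier.

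(b) Let $A'\subseteq A$ be closed, with $A$ negligible. Both $K_*(U,U\setminus A)$ and $K_*(U\setminus A',U\setminus A)$ vanish. Use the exact sequence of the triple $(U,U\setminus A',U\setminus A)$.

(c) Suppose $K_*(U,U\setminus B)\neq0$, and put $U'=U\setminus(A\cap B)$. By (b), $K_*(U,U')=0$. So $K_*(U',U'\setminus B)\ne0$, and (a) applies.

(d) Cover the barrier by finitely many small closed subsets. If all were negligible, repeated use of (c) would give an empty barrier. ∎

Let $F\subseteq\omega$ be finite. A closed set $A$ is *detected on $F$* if there are open sets $V_0\subseteq V$, depending only on the coordinates in $F$, such that $V_0\cap A=\emptyset$ and
$$K_*(V,V_0)\to K_*(V,V\setminus A)$$
is nonzero.

Let $\pi_F:Q\to[0,1]^F$ be the projection. For a finite complex $L\subseteq[0,1]^F$, the *coordinate problem* $(L,F)$ is the map $\pi_F:\pi_F^{-1}(L)\to L$.

**Lemma 2.**

(a) *A closed set is a barrier if and only if it is detected on some finite set.*

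(b) *If $A$ and $B$ are detected on disjoint sets $F$ and $F'$, then $A\cap B$ is detected on $F\cup F'$.*

(c) *If $L$ is not $K$-acyclic and the coordinate problem $(L,F)$ extends to an open set $O$, then $Q\setminus O$ is detected on $F$.*

*Proof.* (a) The pair $(U,U\setminus A)$ is a directed union of open pairs $(V,V_0)$ depending on finitely many coordinates. A nonzero class comes from one of these, and the inclusion factors through $(V,V\setminus A)$. The converse is immediate.

(b) Let $(V,V_0)$ and $(W,W_0)$ be the witnesses. Consider the commutative square of diagonal maps and inclusions
$$\begin{array}{ccc}
\big(V\cap W,\ (V_0\cap W)\cup(V\cap W_0)\big)&\longrightarrow&(V,V_0)\times(W,W_0)\\
\downarrow&&\downarrow\\
\big(V\cap W,\ (V\cap W)\setminus(A\cap B)\big)&\longrightarrow&(V,V\setminus A)\times(W,W\setminus B).
\end{array}$$
Since $F\cap F'=\emptyset$, both upper pairs project by homotopy equivalences onto $(\pi_FV,\pi_FV_0)\times(\pi_{F'}W,\pi_{F'}W_0)$. So the top arrow is a $K_*$-isomorphism. The right arrow is nonzero by the Künneth isomorphism over a field. Hence the left arrow is nonzero.

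(c) Choose an open neighborhood $N$ of $L$ with $V_0=\pi_F^{-1}(N)\subseteq O$. The identity of $L$ factors as $L\to V_0\to O\to L$. Thus $\widetilde K_*(V_0)\to\widetilde K_*(O)$ is nonzero. Since $Q$ is contractible, so is $K_*(Q,V_0)\to K_*(Q,O)$. ∎

Let $\Gamma\subseteq H$ be the countable group of permutations of finitely many coordinates.

**Lemma 3.** *Let $B$ be a barrier.*

(a) *For every barrier $A$ there is $\gamma\in\Gamma$ such that $\gamma A\cap B$ is a barrier.*

(b) *If $L\in AE(Y)$ and $L$ is not $K$-acyclic, then $B\setminus Y$ contains a barrier.*

(c) *If $Y\in\mathcal B$, then $B\setminus Y$ contains a barrier.*

*Proof.* (a) Move a set on which $A$ is detected off a set on which $B$ is detected, and use Lemma 2(b).

(b) Let $B$ be detected on $F$. Embed $L$ in $[0,1]^{F'}$ with $F'\cap F=\emptyset$. By (E2), the problem $(L,F')$ extends to an open $O\supseteq Y$. By Lemma 2, $B\setminus O$ is a barrier.

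(c) We use the technique of irreducible barriers [3, §4]. Take $0\ne\alpha\in K_*(U,U\setminus B)$. By (K1) and Zorn's lemma, there is a minimal set $A\subseteq B\cap U$, closed in $U$, such that $\alpha$ has nonzero image $\alpha_A\in K_*(U,U\setminus A)$.

Let $A'$ be the closure of $Y\cap A$ in $A$. If $A'\ne A$, then $\alpha_A$ vanishes in $K_*(U,U\setminus A')$. So $K_*(U\setminus A',U\setminus A)\ne0$. By Lemma 1(a), $A\setminus A'$ contains a barrier, and this barrier misses $Y$.

Suppose instead that $Y\cap A$ is dense in $A$. Its closure in $Q$ contains a barrier by Lemma 1(a), so it is not a homological $Z$-set. As $Y\in\mathcal B$, the set $Y\cap A$ splits into two nonempty relatively clopen parts. Their closures $A_1,A_2$ in $A$ are proper subsets of $A$, their union is $A$, and $A_1\cap A_2$ misses $Y$. In the Mayer–Vietoris sequence
$$K_{*+1}(U,U\setminus(A_1\cap A_2))\to K_*(U,U\setminus A)\to K_*(U,U\setminus A_1)\oplus K_*(U,U\setminus A_2),$$
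the class $\alpha_A$ maps to zero by minimality. So the first group is nonzero, and $A_1\cap A_2$ contains a barrier. ∎

## 4. Construction of the maximal ideals

Let $\mathcal W$ be an $H$-invariant family of subsets of $Q$ that contains the open sets and is closed under finite intersections. Consider the forcing
$$\mathbb P=\{W\in\mathcal W: W\text{ contains a barrier}\},$$
ordered by inclusion. As usual, Borel sets and homeomorphisms are reinterpreted in generic extensions through their codes. Inclusions, countable Boolean operations and images under homeomorphisms are absolute.

By Lemma 1(d), every condition has extensions of arbitrarily small diameter. So the closures of the members of a generic filter have exactly one common point $\dot x$, and each $W$ forces $\dot x\in\overline W$. Define
$$\mathcal I(\mathcal W,K)=\{A\subseteq Q:\ A\subseteq B\text{ for some Borel }B\text{ with }\Vdash\dot x\notin B\}.$$

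**Proposition 4.** *$\mathcal I(\mathcal W,K)$ is a maximal invariant ideal containing every negligible set. If a Borel set $B$ is not in it, then $Q\setminus\Gamma B$ is in it.*

*Proof.* It is clearly a σ-ideal with Borel base that does not contain $Q$. Each $h\in H$ induces an automorphism of $\mathbb P$, and $W\Vdash\dot x\in B$ if and only if $hW\Vdash\dot x\in hB$. So the ideal is $H$-invariant.

Let $A$ be negligible and $W\in\mathbb P$. By Lemma 1(c), $W\setminus A$ contains a barrier. Take an open neighborhood $V$ of that barrier with $\overline V\cap A=\emptyset$. Then $W\cap V$ forces $\dot x\notin A$. So the ideal contains all negligible sets, including the uncountable $Z$-sets.

Suppose that a Borel set $B$ is not in the ideal. Then some $W$ forces $\dot x\in B$. For any $W'\in\mathbb P$, Lemma 3(a) gives $\gamma\in\Gamma$ with $\gamma W\cap W'\in\mathbb P$. This condition forces $\dot x\in\gamma B$. Hence $\Vdash\dot x\in\Gamma B$, and $Q\setminus\Gamma B$ is in the ideal.

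Any strictly larger $H$-invariant σ-ideal with Borel base contains such a $B$, and therefore contains $Q$. ∎

Taking for $\mathcal W$ the open sets gives $\mathcal M$. We use two other choices.

### 4.1. The ideal $\mathcal J_K$

Put $\mathcal J_K=\mathcal I(\mathcal P(Q),K)$. Now every barrier $B$ is a condition, and it forces $\dot x\in B$. Lemma 3(c) gives $\sigma\mathcal B\subseteq\mathcal J_K$.

The disjoint hyperplanes $\{x:x_0=t\}$, $0<t<1$, are barriers by Lemma 2(c) with $L=\{0,1\}$. So $\mathcal J_K$ is not ccc. This proves Theorem B(2).

### 4.2. The ideal $\mathcal I_K$

Call $S\subseteq Q$ *$L$-thin* if for every $L$-problem there is a compact set $C\subseteq S$ such that the problem is solvable on $S\setminus C$. This notion is $H$-invariant. Compact sets are $L$-thin for every $L$.

Let $\mathcal W_K$ consist of the sets
$$Q\setminus(S_1\cup\dots\cup S_k),$$
where each $S_i$ is $L_i$-thin for some finite complex $L_i$ that is not $K$-acyclic. This family is invariant and closed under finite intersections. It contains the open sets, because $S^0$ is not $K$-acyclic. Put $\mathcal I_K=\mathcal I(\mathcal W_K,K)$.

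**Lemma 5.** *Let $Y$ be σ-compact with $L\in AE(Y)$, and let $O\supseteq Y$ be open. There is an $L$-thin set $S\subseteq O$ with $Y\subseteq\operatorname{int}S$.*

*Proof.* Write $Y=\bigcup_nY_n$ with $Y_n$ compact. By (E2), the $j$-th problem of the complete list extends to an open set $O_j\supseteq Y$. Choose a compact neighborhood $C_n$ of $Y_n$ inside $O\cap O_0\cap\dots\cap O_n$, and put $S=\bigcup_nC_n$. Then $S\setminus\bigcup_{n<j}C_n\subseteq O_j$ for every $j$. So $S$ is $L$-thin. ∎

**Proof of Theorem B(1).** Let $Y$ be countable and dense in $Q$. For each $i$, the coordinate problem $(\{0,1\},\{i\})$ extends to an open $O_i\supseteq Y$. Take an $S^0$-thin set $S_i\subseteq O_i$ with $Y\subseteq\operatorname{int}S_i$. Then $G=\bigcap_i\operatorname{int}S_i$ is a dense $G_\delta$-set.

Let $W$ be a condition. It contains a barrier $B$ detected on some $F$. For $i\notin F$, the set $W\setminus S_i$ contains the barrier $B\setminus O_i$. So it is a condition, and its closure misses $G$. Thus $G\in\mathcal I_K$.

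We next show that the forcing is σ-linked. For each finite $F\subseteq\omega$ and each sequence $L_1,\dots,L_k$ of finite complexes, fix in advance coordinate problems
$$(L_i,F_i^e),\qquad 1\le i\le k,\quad e\in\{0,1\},$$
where the $2k$ sets $F_i^e$ are disjoint from each other and from $F$.

Let $W=Q\setminus\bigcup_{i\le k}S_i$ be a condition, with $S_i$ being $L_i$-thin. Choose a barrier $B\subseteq W$ detected on some $F$. By thinness there is a compact $C\subseteq\bigcup_iS_i$ such that both problems $(L_i,F_i^0)$ and $(L_i,F_i^1)$ are solvable on $S_i\setminus C$, for each $i$. Choose a finite union $V$ of open basic rational boxes with $B\subseteq V\subseteq Q\setminus C$. Give $W$ the label
$$(L_1,\dots,L_k;\,F;\,V).$$
There are countably many finite complexes up to homeomorphism, so there are countably many labels.

Suppose that $W^0$ and $W^1$ have the same label, with associated data $S_i^e,B^e,C^e$ for $e=0,1$. Extend the problem $(L_i,F_i^e)$ to an open set $O_i^e\supseteq S_i^e\setminus C^e$. By Lemma 2,
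$$B^0\setminus\bigcup_{i,e}O_i^e$$
is a barrier. It lies in $V$, so it misses $C^0\cup C^1$. It also misses every $S_i^e\setminus C^e$. Thus it lies in $W^0\cap W^1$, and the two conditions are compatible.

Conditions forcing $\dot x$ into disjoint Borel sets are incompatible. So $\mathcal I_K$ is ccc. ∎

## 5. Distinguishing the ideals

The key is a converse to Lemma 3(b). The idea of solving extension problems while preserving a generalized homology class goes back to Dranishnikov's solution of Aleksandrov's problem [8].

**Proposition 6.** *If the finite complex $L$ is $K$-acyclic, then there is a σ-compact set $Y\subseteq Q$ with $L\in AE(Y)$ that meets every barrier.*

*Proof.* Fix open sets $V\subseteq U$ and a class $\xi\in K_*(U,V)$. Say that an open set $O$ *carries* $\xi$ if $\xi$ comes from $K_*(U\cap O,V\cap O)$.

*Claim.* If $O$ carries $\xi$ and $f:A\to L$ is an $L$-problem, then some open $O'$ carries $\xi$, satisfies $\overline{O'}\subseteq O$, and has $f$ solvable on $\overline{O'}$.

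Extend $f$ to an open set $N\supseteq A$. The class $\xi$ comes from a finite polyhedral pair through a map
$$\varphi:(X,X_0)\to(U\cap O,V\cap O).$$
After subdivision, $X=X'\cup X''$ for subcomplexes with $\varphi(X')\subseteq N$ and $\varphi(X'')\cap A=\emptyset$. Define compact subsets of $X\times L$ by
$$E'=\{(x,f\varphi(x)):x\in X'\},\qquad E=E'\cup(X''\times L).$$
Let $p:E\to X$ and $q:E\to L$ be the projections, and put $E_0=p^{-1}(X_0)$.

Let $Z$ be a subcomplex of $X$, and put $Z''=Z\cap X''$. Since $L$ is $K$-acyclic, $Z''\times L\to Z''$ is a $K_*$-isomorphism. The space $p^{-1}(Z)$ is obtained from $Z''\times L$ by attaching the graphs over the remaining simplices of $Z$. The map $p$ sends these graphs homeomorphically onto those simplices. So $(p^{-1}(Z),Z''\times L)\to(Z,Z'')$ is also a $K_*$-isomorphism, and hence so is $p^{-1}(Z)\to Z$. Taking $Z=X$ and $Z=X_0$, we obtain
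$$p_*:K_*(E,E_0)\cong K_*(X,X_0).$$
Thus $\xi$ comes from $K_*(E,E_0)$ through $\varphi p$.

Embeddings are dense in $C(E,Q)$. Choose an embedding $e$ so close to $\varphi p$ that the straight-line homotopy between them keeps

- the pair $(E,E_0)$ in $(U\cap O,V\cap O)$,
- the set $E'$ in $N$, and
- the set $X''\times L$ outside $A$.

Then every open neighborhood of $e(E)$ carries $\xi$. Also $e^{-1}(A)\subseteq E'$, and on $e^{-1}(A)$ we have $fe\simeq f\varphi p=q$. Since $q$ is defined on all of $E$, homotopy extension shows that $f|A\cap e(E)$ extends over $e(E)$. So $f|A$ extends over $A\cup e(E)$, and then over a neighborhood of this compact set. A sufficiently small neighborhood $O'$ of $e(E)$ proves the claim.

Starting from $O_0=Q$, apply the claim successively to a complete list of problems. We obtain open sets $O_j$ carrying $\xi$, with $\overline{O_{j+1}}\subseteq O_j$. Put $Y_\xi=\bigcap_j\overline{O_j}$. Every $L$-problem is solvable on the compact set $Y_\xi$, so $L\in AE(Y_\xi)$. Every open neighborhood of $Y_\xi$ contains some $O_j$, and so carries $\xi$.

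There are only countably many triples $(U,V,\xi)$ in which $U$ and $V$ are finite unions of open basic rational boxes. Let $Y$ be the union of the corresponding sets $Y_\xi$. By (E1), $L\in AE(Y)$.

Suppose that a closed set $B$ misses $Y$. Let $U'$ be open and $\eta\in K_*(U',U'\setminus B)$. By (K1), $\eta$ comes from one of our classes $\xi$, with $(U,V)\subseteq(U',U'\setminus B)$. The open set $Q\setminus B$ carries $\xi$. Hence $\eta$ comes from $K_*(U'\setminus B,U'\setminus B)=0$. So $B$ is negligible. ∎

**Proof of Theorem B(3).** Parts (1) and (2) distinguish $\mathcal M$ from the other ideals, and each $\mathcal I_K$ from each $\mathcal J_{K'}$.

Let $K\ne K'$. By (K2) and symmetry, we may choose a finite complex $L$ that is $K$-acyclic but not $K'$-acyclic. Take $Y$ from Proposition 6 for $K$. Extend some coordinate problem for $L$ to an open set $O\supseteq Y$. By Lemma 5 there is an $L$-thin $S\subseteq O$ with $Y\subseteq\operatorname{int}S$. Put $A=Q\setminus\operatorname{int}S$.

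The closed set $A$ misses $Y$, so it is negligible for $K$. Hence $A\in\mathcal I_K\cap\mathcal J_K$.

On the other hand, $Q\setminus S$ belongs to $\mathcal W_{K'}$ and contains $Q\setminus O$, which is a barrier for $K'$ by Lemma 2(c). So $Q\setminus S$ is a condition in both forcings associated with $K'$, and it forces $\dot x\in A$. Hence $A\notin\mathcal I_{K'}\cup\mathcal J_{K'}$. ∎

**Proof of Corollary D.** The answers to 6.1 and 6.2 follow from Theorem A and the known behavior of $\mathrm{add}(\mathcal N)$ and $\mathrm{cof}(\mathcal N)$ [6]. The answers to 6.5 and 6.6 follow from Theorem B, since $\sigma\mathcal B$ lies in two distinct invariant ideals.

Let $G\subseteq[0,1]$ be a dense $G_\delta$-set. Then $Q\setminus G^\omega$ is covered by the faces of $Q$ and countably many sets $\{x:x_i\in C\}$, where $C\subseteq(0,1)$ is a Cantor set. The faces are $Z$-sets, so they lie in $\mathcal I_K$. All Cantor sets in $(0,1)$ are equivalent under homeomorphisms of $[0,1]$. So each set $\{x:x_i\in C\}$ has uncountably many disjoint images under $H$, and lies in $\mathcal I_K$ by ccc.

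Therefore $G^\omega\notin\mathcal I_K$, while $\sigma\mathcal G_0\subseteq\mathcal I_K$. When $G$ is the set of irrationals, $G^\omega$ is zero-dimensional. This answers 6.3 and 6.4. ∎

## 6. Proof of Theorem C

For $Y\subseteq Q$, let $\mathsf T(Y)$ be the class of finite spectra equivalent to a shift of $\Sigma^\infty L$ for some finite complex $L\in AE(Y)$.

**Lemma 7.** *$\mathsf T(Y)$ is thick, and $\Sigma^\infty L\in\mathsf T(Y)$ if and only if $Y\in\mathcal D(L)$.*

*Proof.* We first show that if $L,L'\in AE(Y)$, then the mapping cone of any map $L\to L'$ is in $AE(Y)$. Write it as $M_1\cup M_2$, where $M_1$ is the mapping cylinder, $M_2$ is the cone on $L$, and $M_1\cap M_2=L$. All three are compact ANRs, and they lie in $AE(Y)$ by homotopy invariance.

Let $f:A\to M_1\cup M_2$ be a map with $A$ closed in $Y$. Choose closed sets $Y_1,Y_2$ covering $Y$ with $Y_i\cap A=f^{-1}(M_i)$, for instance by comparing the distances to these two preimages. Extend $f$ first over $Y_1\cap Y_2$ with values in $L$, and then over each $Y_i$ with values in $M_i$. This proves the assertion. Taking $L'$ to be a point shows that $AE(Y)$ is closed under suspension.

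Stable maps and stable homotopies between finite complexes are realized after finitely many suspensions. So $\mathsf T(Y)$ is closed under cones, and by (E1) under retracts. For the same reason, if $\Sigma^\infty L$ is a shift of $\Sigma^\infty L'$, then $\Sigma^aL\simeq\Sigma^bL'$ for some $a,b\ge0$. This gives the last statement. ∎

Let $\mathcal J\supseteq\sigma\mathcal D_0$ be maximal, and put
$$\mathsf P=\bigcup_{Y\notin\mathcal J}\mathsf T(Y).$$
By (E3), the union is unchanged if we use only Borel sets $Y$.

*$\mathsf P$ is thick.* Let $Y,Y'\notin\mathcal J$ be Borel. By maximality, countably many images of $Y$ under $H$ cover $Q$ up to a set in $\mathcal J$. So $Y''=hY\cap Y'\notin\mathcal J$ for some $h\in H$. By (E1), $\mathsf T(Y'')\supseteq\mathsf T(Y)\cup\mathsf T(Y')$. Thus $\mathsf P$ is a directed union of thick subcategories.

*$\mathsf P$ is proper.* If $\mathsf T(Y)$ contains the sphere spectrum, then $Y$ is finite-dimensional by Lemma 7. So $Y\in\sigma\mathcal D_0\subseteq\mathcal J$.

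*$\mathsf P$ is prime.* Every finite spectrum is a shift of some $\Sigma^\infty L$. Suppose $\Sigma^\infty L\wedge\Sigma^\infty L'\in\mathsf T(Y)$ with $Y\notin\mathcal J$. Since $L*L'\simeq\Sigma(L\wedge L')$, Lemma 7 gives $(\Sigma^kL)*L'\in AE(Y)$ for some $k$. By (E4), $Y=Y_1\cup Y_2$ with $\Sigma^kL\in AE(Y_1)$ and $L'\in AE(Y_2)$. One of $Y_1,Y_2$ is outside $\mathcal J$. So $\Sigma^\infty L$ or $\Sigma^\infty L'$ belongs to $\mathsf P$.

By (K2), $\mathsf P$ is the kernel of a unique Morava K-theory $K$. By Lemma 7,
$$\mathcal D(L)\not\subseteq\mathcal J\iff\Sigma^\infty L\in\mathsf P\iff\widetilde K_*(L)=0.$$
So the type exists and is unique.

It remains to compute the type of $\mathcal J_K$. If $L$ is not $K$-acyclic, neither are its suspensions. Then (E3) and Lemma 3(b) give $\mathcal D(L)\subseteq\mathcal J_K$.

If $L$ is $K$-acyclic, Proposition 6 and (E3) give a $G_\delta$-set $Y\in\mathcal D(L)$ meeting every barrier. Its complement is a countable union of negligible sets, so it lies in $\mathcal J_K$. Hence $Y\notin\mathcal J_K$, and $\mathcal J_K$ has type $K$. ∎

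Theorem C gives a canonical surjection from the maximal ideals above $\sigma\mathcal D_0$ onto the Balmer spectrum of finite spectra. I do not know whether it is injective. I also do not know whether $\mathcal M$ and the ideals $\mathcal I_K$ are the only maximal ccc ideals.

## References

1. T. Banakh, M. Morayne, R. Rałowski, Sz. Żeberski, *Topologically invariant σ-ideals on the Hilbert cube*, arXiv:1302.5658.
2. T. Banakh, M. Morayne, R. Rałowski, Sz. Żeberski, *Topologically invariant σ-ideals on Euclidean spaces*, arXiv:1208.4823.
3. T. Banakh, R. Cauty, A. Karassev, *On homotopical and homological $Z_n$-sets*, arXiv:1002.2802.
4. T. Banakh, D. Repovš, *Universal meager $F_\sigma$-sets in locally compact manifolds*, Comment. Math. Univ. Carolin. 54 (2013), 179–188.
5. T. A. Chapman, *Lectures on Hilbert cube manifolds*, Amer. Math. Soc., 1976. (Source for the standard facts on $Z$-sets.)
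6. T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
7. P. Balmer, *Spectra, spectra, spectra – tensor triangular spectra versus Zariski spectra of endomorphism rings*, Algebr. Geom. Topol. 10 (2010), 1521–1563.
8. A. N. Dranishnikov, *On a problem of P. S. Aleksandrov*, Mat. Sb. 135 (1988), 551–557.
9. A. Dranishnikov, J. Dydak, *Extension theory of separable metrizable spaces with applications to dimension theory*, Trans. Amer. Math. Soc. 353 (2001), 133–156.
10. M. J. Hopkins, J. H. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998), 1–49.
11. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
12. W. Olszewski, *Completion theorem for cohomological dimensions*, Proc. Amer. Math. Soc. 123 (1995), 2261–2264.
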